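\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[An elementary proof of the $n/d$-conjecture]{An elementary proof of the $n/d$-conjecture for hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polynomial of degree $d$, not necessarily reduced, that defines an irreducible, essential, central hyperplane arrangement in $\C^n$. We give a short, self-contained proof of the theorem of Wu and of Davis and Yang that $-k/d$ is a root of the $b$-function of $f$ for $n\le k\le d$. This theorem implies the strong monodromy conjecture for arrangements. Our proof uses only integration by parts and linear algebra in the Orlik--Solomon algebra.
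\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\C[z_1,\dots,z_n]$ be a nonzero polynomial vanishing at the origin, and write $\partial_j=\partial/\partial z_j$. The \emph{Bernstein--Sato polynomial}, or \emph{$b$-function}, of $f$ is the monic polynomial $b_f(s)$ of least degree that satisfies an equation
\begin{equation}\label{eq:BS}
b_f(s)f^s=P\cdot f^{s+1},\qquad P\in\C[z_1,\dots,z_n,s]\langle\partial_1,\dots,\partial_n\rangle .
\end{equation}
A second invariant comes from a log resolution $\mu\colon Y\to\C^n$ of $f$. Let $E_1,\dots,E_r$ be the components of $\mu^{-1}(f=0)$, and let $a_i$ and $k_i$ be the orders of $\mu^*f$ and of the Jacobian of $\mu$ along $E_i$. Let $E_I^o$ be the set of points lying on exactly those $E_i$ with $i\in I$. The local \emph{topological zeta function}
\[
Z_f(s)=\sum_{I\subseteq\{1,\dots,r\}}\frac{\chi(E_I^o\cap\mu^{-1}(0))}{\prod_{i\in I}(a_is+k_i+1)}
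\]
does not depend on $\mu$ \cite{DL}. The two invariants are expected to be related as follows.

\begin{conj}[Strong monodromy conjecture, \cite{DL}]\label{conj:smc}
Every pole of $Z_f(s)$ is a root of $b_f(s)$.
\end{conj}

We consider \emph{central} hyperplane arrangements, for which $f$ is a product of linear forms. The arrangement is \emph{essential} if these forms span $(\C^n)^*$. It is \emph{irreducible} if in no linear coordinate system does $f$ split into two nonconstant factors with no variable in common.

\begin{conj}[$n/d$-conjecture, \cite{BMT}]\label{conj:nd}
If $f$ has degree $d$ and defines an irreducible, essential, central arrangement in $\C^n$, then $b_f(-n/d)=0$.
\end{conj}

\begin{theorem}[Budur, Musta\c{t}\u{a} and Teitler \cite{BMT}]
If Conjecture \ref{conj:nd} is true, then Conjecture \ref{conj:smc} holds for all hyperplane arrangements.
\end{theorem}

Before 2026, Conjecture \ref{conj:nd} had been established for reduced arrangements of rank at most three \cite{BSY}, Weyl arrangements \cite{BW}, tame arrangements \cite{Wal17}, generic multiplicities \cite{SZ} and nonresonant multiplicities \cite{XY}. Wu \cite{Wu} and Davis and Yang \cite{DY} then settled it, in the following stronger form.

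\begin{theorem}\label{thm:main}
Suppose that $f$ has degree $d$ and defines an irreducible, essential, central hyperplane arrangement in $\C^n$, with arbitrary multiplicities. Then $b_f(-k/d)=0$ for every integer $k$ with $n\le k\le d$.
\end{theorem}

Wu's proof combines duality for relative $D$-modules, Beilinson--Bernstein nearby cycles, the wonderful and log canonical models of the arrangement, and logarithmic Akizuki--Nakano vanishing. Tan and Xiang \cite{TX} adapt it to the multivariable conjecture. Davis and Yang build a theory of multivariate $V$-filtrations and use mixed Hodge modules. More recently, Budur, Shi and Zuo \cite{BSZ} obtained roots of $b_f$, for arbitrary $f$, from the log canonical modification. They use the same vanishing theorem as Wu, together with logarithmic duality and archimedean zeta integrals.

In this article we deduce Theorem \ref{thm:main} directly from equation \eqref{eq:BS}. We need no resolution of singularities, sheaf cohomology or Hodge theory, and no theorem on $D$-modules beyond the existence of $b_f$. Every lemma that we use is proved below.

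Write $f=\ell_1\cdots\ell_d$ with $\ell_j=z_j$ for $j\le n$. To each product $\prod_i\ell_i^{s+m_i}$ we attach a $\C(s)$-valued pairing $\ip{\ ,\ }_m$ on logarithmic forms, defined by a one-line recursion (\S\ref{sec:OS}). Take $m_i=1$ for $i\le k$ and $m_i=0$ for $i>k$, and put $e=\frac{\dd z_1}{z_1}\wedge\dots\wedge\frac{\dd z_n}{z_n}$. Integration by parts turns \eqref{eq:BS} into the statement that
\[
(s+1)^n\,b_f(s)\,\ip{e,\eta}_m
\]
is a polynomial for every logarithmic $n$-form $\eta$ (\S\ref{sec:lattices}). For irreducible $f$ we then write down an $\eta$ such that $1/\ip{e,\eta}_m$ is a product of $n$ linear polynomials, one of which is $ds+k$ (\S\ref{sec:proof}).

Several ingredients are classical. Lemma \ref{lm:OS} is due to Brieskorn \cite{Bri}; see also \cite{OT92}. Up to normalization, the pairing is the inverse of the contravariant form of Schechtman and Varchenko \cite{SV}. Lam \cite{Lam} expresses it as a sum over flags and identifies it with the twisted intersection form of Cho and Matsumoto \cite{CM}. Lemma \ref{lm:contig} is an algebraic version of the contiguity relations for hypergeometric integrals (see \cite{OT01} for background), and the proof of Lemma \ref{lm:inj} includes a freeness result of Brion and Vergne \cite{BV}. The idea of treating $f^s\dd z$ as a logarithmic form with shifted exponents appears in \cite{Sai,BSY}, and detecting roots of $b_f$ by top-degree forms is the method of \cite{Wal05}. In \cite{Sai,BSY} one specializes to $s=-k/d$, and then needs nonresonance conditions to compare logarithmic forms with cohomology. We keep $s$ as a variable and invert the operators $\partial_j$ instead, and no such condition arises.

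\section{A pairing on the Orlik--Solomon algebra}\label{sec:OS}

Throughout, $f=\ell_1\cdots\ell_d$ is a product of linear forms that span $(\C^n)^*$. Proportional factors are allowed. After reordering the factors and changing coordinates, we assume that
\[
\ell_j=z_j\qquad\text{for }1\le j\le n.
\]
An \emph{edge} is an intersection $W$ of some of the hyperplanes $(\ell_i=0)$, and we count $\C^n$ as an edge. We write $r_W$ for the codimension of $W$ and set $I_W=\{i:\ell_i|_W=0\}$.

Let $\Omega^\bullet$ be the algebra of differential forms with coefficients in $\C[z,1/f]$. It is graded by \emph{weight}, where $z_j$ and $\dd z_j$ have weight one. Let $\delta$ be contraction with the Euler field $\sum z_j\partial_j$. It is an antiderivation with $\delta^2=0$. By Cartan's formula, $\dd\delta+\delta\dd$ vanishes on forms of weight zero.

The \emph{Orlik--Solomon algebra} $A=\bigoplus_pA^p$ is the finite-dimensional $\C$-subalgebra of $\Omega^\bullet$ generated by the forms $e_i=\dd\ell_i/\ell_i$. Its elements have weight zero, and it is stable under $\delta$ because $\delta e_i=1$. For an edge $W$, let $A_W\subseteq A^{r_W}$ be spanned by the products of $r_W$ forms $e_i$ with $i\in I_W$. A product of forms $e_i$ is nonzero exactly when the corresponding $\ell_i$ are linearly independent. Hence
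\[
A=\sum_WA_W\qquad\text{and}\qquad \delta A_W\subseteq\sum_{W'\supsetneq W}A_{W'}.
\]

\begin{lemma}[Brieskorn]\label{lm:OS}\leavevmode
\begin{enumerate}
\item We have $A=\bigoplus_WA_W$. The projection $\pi_W$ of $A$ onto $\bigoplus_{W'\supseteq W}A_{W'}$ is an algebra homomorphism. It fixes $e_i$ for $i\in I_W$ and kills the other $e_i$.
\item No nonzero element of $A^p$ lies in $\dd\Omega^{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $w\in W$ with $\ell_i(w)\ne0$ for all $i\notin I_W$. Given a form, substitute $z+tw$ for $z$, with $t$ a constant, expand the result as a Laurent series in $1/t$, and take the coefficient of $t^0$. This defines a linear map $\pi_W\colon\Omega^\bullet\to\Omega^\bullet$ that commutes with $\dd$.

(1) The substitution sends $e_i$ to $\dd\ell_i/(\ell_i+t\ell_i(w))$, whose expansion has no positive powers of $t$. So $\pi_W$ is multiplicative on $A$ and acts on the $e_i$ as stated. It is therefore the identity on $A_{W'}$ if $W'\supseteq W$, and zero on $A_{W'}$ otherwise. Applying this to edges of equal codimension shows that the sum is direct.

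(2) We use induction on $p$, with $\Omega^{-1}=0$. Let $p\ge1$ and $u=\dd\psi\in A^p$. Each component $\pi_Wu$ with $r_W=p$ is again exact, so we may assume $u\in A_W$. We may also take $\psi$ of weight zero. Then $\delta u=-\dd\delta\psi$, so $\delta u=0$ by induction. For $i\in I_W$ we have $e_i\wedge u=0$, and hence $0=\delta(e_i\wedge u)=u$.
\end{proof}

For $m\in\Z_{\ge0}^d$ put
\[
\ell^m=\prod_i\ell_i^{m_i},\qquad \omega_m=\sum_i(s+m_i)e_i,\qquad \lambda_W(m)=\sum_{i\in I_W}(s+m_i).
\]
Thus $\omega_m$ is the logarithmic differential of $\ell^mf^s$. We define a symmetric bilinear form $\ip{\ ,\ }_m$ on $\C(s)\otimes A$ by induction on the degree. Distinct summands $A_W$ are orthogonal, $\ip{1,1}_m=1$, and
\begin{equation}\label{eq:pairing}
\ip{u,v}_m=\frac{\ip{\delta u,\delta v}_m}{\lambda_W(m)}\qquad\text{for }u,v\in A_W,\quad r_W>0 .
\end{equation}
Each $\pi_W$ is self-adjoint for this form. Induction on the degree also gives two further properties.
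\begin{itemize}
\item[(P1)] On $A_W$, the form depends only on the $m_i$ with $i\in I_W$.
\item[(P2)] For $\one=(1,\dots,1)$ and $u,v\in A^p$, we have $(s+1)^p\ip{u,v}_\one\in\C$. This is because $\lambda_W(\one)=|I_W|(s+1)$.
\end{itemize}

\begin{lemma}\label{lm:adjoint}
For $u\in A^{p-1}$ and $v\in A^p$, we have $\ip{\omega_m\wedge u,v}_m=\ip{u,\delta v}_m$.
\end{lemma}

\begin{proof}
We use induction on $p$. For $p=0$ both sides are zero. Let $p\ge1$, and assume as we may that $v\in A_W$. Since $\pi_W$ fixes $v$ and $\delta v$, neither side changes when $u$ is replaced by $\pi_Wu$. So assume $u=\pi_Wu$. The $A_W$-component of $\omega_m\wedge u$ is then $\pi_W(\omega_m)\wedge u$, and
\[
\delta\bigl(\pi_W(\omega_m)\wedge u\bigr)=\lambda_W(m)\,u-\pi_W(\omega_m\wedge\delta u).
\]
By \eqref{eq:pairing},
\[
\ip{\omega_m\wedge u,v}_m=\ip{u,\delta v}_m-\frac{\ip{\omega_m\wedge\delta u,\delta v}_m}{\lambda_W(m)} .
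\]
By induction, the last numerator equals $\ip{\delta u,\delta^2v}_m=0$.
\end{proof}

\section{Logarithmic lattices and the $b$-function}\label{sec:lattices}

Write $\dd z=\dd z_1\wedge\dots\wedge\dd z_n$ and
\[
\cM=\Omega^n[s]f^s=\C[z,1/f,s]\,f^s\dd z .
\]
The commutative ring $\C[\partial]=\C[\partial_1,\dots,\partial_n]$ acts on $\cM$ by differentiating the coefficient of $\dd z$. Let $K$ be its field of fractions, and put
\[
R=K[s],\qquad H=K\otimes_{\C[\partial]}\cM,\qquad A^p_R=R\otimes_\C A^p .
\]
Then $H$ is an $R$-module. We extend $\wedge$, $\delta$ and $\pi_W$ to the modules $A_R^p$ by $R$-linearity. We extend the pairings in the same way, so that they take values in $K(s)$. For $m\in\Z^d_{\ge0}$ consider the $R$-linear map
\[
\phi_m\colon A^n_R\to H,\qquad \phi_m(u)=\ell^mf^su\quad\text{for }u\in A^n,
\]
and call its image $\cL_m$.

We first compare these modules for different $m$. For $w\in\C^n$, let $\partial_w\in\C[\partial]$ be the derivative in the direction $w$. Define an endomorphism $\Gamma_{m,i}$ of $A^n_R$ by
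\begin{equation}\label{eq:Gamma}
\Gamma_{m,i}(u)=\sum_{W=\C w}\frac{\ell_i(w)}{\partial_w}\;\omega_m\wedge\pi_W\delta u .
\end{equation}
The sum runs over the one-dimensional edges $W$. The scalar $\ell_i(w)/\partial_w\in K$ does not depend on the choice of the generator $w$.

\begin{lemma}\label{lm:contig}
Let $m'$ be obtained from $m$ by adding $1$ to $m_i$. Then:
\begin{enumerate}
\item $\phi_{m'}=\phi_m\circ\Gamma_{m,i}$, and in particular $\cL_{m'}\subseteq\cL_m$;
\item $\ip{\Gamma_{m,i}u,v}_m=\ip{u,\Gamma_{m',i}v}_{m'}$ for all $u,v\in A^n_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to evaluate both sides on $u=\frac{\dd y_1}{y_1}\wedge\dots\wedge\frac{\dd y_n}{y_n}$, where $y_1,\dots,y_n$ are linearly independent factors of $f$. Let $w_1,\dots,w_n$ be the dual basis of $\C^n$. Then $\delta u=\sum_ju_j$, where
\[
u_j=(-1)^{j-1}\bigwedge_{l\ne j}\frac{\dd y_l}{y_l}\in A_{\C w_j}.
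\]
In the coordinates $y$ we have $\partial_{w_j}=\partial/\partial y_j$, and the coefficient of the form $y_ju=\dd y_j\wedge u_j$ does not involve $y_j$. Therefore
\[
\partial_{w_j}(\ell^mf^s\,y_ju)=\dd(\ell^mf^s)\wedge u_j=\phi_m(\omega_m\wedge u_j).
\]
Multiply by $\ell_i(w_j)/\partial_{w_j}$ and sum over $j$. Since $\sum_j\ell_i(w_j)y_j=\ell_i$, the result is $\phi_{m'}(u)=\phi_m(\Gamma_{m,i}u)$.

(2) By Lemma \ref{lm:adjoint},
\[
\ip{\Gamma_{m,i}u,v}_m=\sum_{W=\C w}\frac{\ell_i(w)}{\partial_w}\,\ip{\pi_W\delta u,\pi_W\delta v}_m .
\]
The right side is symmetric in $u$ and $v$. Only edges with $i\notin I_W$ contribute to it, so by (P1) it is unchanged when $m$ is replaced by $m'$.
\end{proof}

\begin{lemma}\label{lm:inj}
The map $\phi_m$ is injective for every $m\in\{0,1\}^d$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_N$ be a basis of $A^n$. Suppose first that $\phi_0$ is not injective. After multiplying by a nonzero element of $\C[\partial]$, we obtain a relation
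\[
\sum_\nu Q_\nu(\partial,s)\,(f^su_\nu)=0
\]
in $\cM$, with $Q_\nu\in\C[\partial,s]$ not all zero. Since $\cM$ has no $s$-torsion, we may divide by the largest power of $s$ that divides every $Q_\nu$. Setting $s=0$ then gives a relation $\sum_\nu q_\nu(\partial)u_\nu=0$ in $\Omega^n$, with $q_\nu\in\C[\partial]$ not all zero. By separating weights, we may assume that the $q_\nu$ are homogeneous of a common degree $h$.

Choose a homogeneous polynomial $g$ of degree $h$ such that the constants $c_\nu=q_\nu(\partial)g$ are not all zero. Integration by parts gives
\[
0=g\sum_\nu q_\nu(\partial)u_\nu\equiv(-1)^h\sum_\nu c_\nu u_\nu\pmod{\dd\Omega^{n-1}},
\]
which contradicts Lemma \ref{lm:OS}(2). So the elements $f^su_\nu$ of $H$ are linearly independent over $R$.

The substitution $s\mapsto s+1$, $f^s\mapsto f\cdot f^s$ is a $K$-linear bijection of $H$. Hence the elements $f^{s+1}u_\nu$ are also independent over $R$, and $\cL_\one$ has rank $N$. For $m\in\{0,1\}^d$, Lemma \ref{lm:contig}(1) gives $\cL_m\supseteq\cL_\one$. The kernel of $\phi_m$ is therefore a submodule of rank zero in $A^n_R\simeq R^N$, so it vanishes.
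\end{proof}

For $0\le k\le d$, let $m(k)\in\{0,1\}^d$ consist of $k$ ones followed by $d-k$ zeros. Put $e=e_1\wedge\dots\wedge e_n=\dd z/(z_1\cdots z_n)$.

\begin{prop}\label{prop:poles}
For $n\le k\le d$ and every $\eta\in A^n$, we have
\[
(s+1)^n\,b_f(s)\,\ip{e,\eta}_{m(k)}\in\C[s].
\]
\end{prop}

\begin{proof}
We have $\phi_{m(k)}(e)=gf^s\dd z$, where $g=\ell_{n+1}\cdots\ell_k$. Multiply \eqref{eq:BS} by $g$, and move the derivatives to the left to write $gP=\sum_\gamma Q_\gamma(\partial,s)z^\gamma$. This gives
\[
b_f(s)\,\phi_{m(k)}(e)=\sum_\gamma Q_\gamma(\partial,s)\bigl(z^\gamma f^{s+1}\dd z\bigr).
\]
Each form $z^\gamma f^{s+1}\dd z=(z^\gamma z_1\cdots z_nf)f^se$ equals $\phi_m(e)$ for some $m$ with all $m_i\ge1$. By Lemma \ref{lm:contig}(1) it lies in $\cL_\one$. Hence $b_f(s)\phi_{m(k)}(e)=\phi_\one(u)$ for some $u\in A^n_R$. Lemmas \ref{lm:contig}(1) and \ref{lm:inj} turn this into the identity
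\[
b_f(s)\,e=\Gamma_{m(k),k+1}\,\Gamma_{m(k+1),k+2}\cdots\Gamma_{m(d-1),d}\,u
\]
in $A^n_R$. Pair it with $\eta$, and use Lemma \ref{lm:contig}(2) to move the $d-k$ operators across one at a time. We obtain
\[
b_f(s)\ip{e,\eta}_{m(k)}=\ip{u,\eta'}_\one,\qquad \eta'=\Gamma_{m(d),d}\cdots\Gamma_{m(k+1),k+1}\,\eta\in A^n_R .
\]
By (P2), $(s+1)^n\ip{u,\eta'}_\one$ lies in $K[s]$. Since $K[s]\cap\C(s)=\C[s]$, the proposition follows.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to find a form $\eta$ for which the pairing in Proposition \ref{prop:poles} has a pole at $-k/d$. This is the only step that uses irreducibility.

The case $f=z_1z_2(z_1+z_2)$, $k=2$ shows the pattern. Take $\eta=(e_1-e_3)\wedge e_2$. Then $\delta e=e_2-e_1$ and $\delta\eta=e_3-e_1$, so
\[
\ip{e,\eta}_{m(2)}=\frac{\ip{e_1,e_1}_{m(2)}}{3s+2}=\frac1{(3s+2)(s+1)} .
\]
In general we replace each of $e_1,\dots,e_{n-1}$ by a suitable difference.

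\begin{lemma}\label{lm:tree}
Suppose that the arrangement is irreducible. Then there are a form $\eta\in A^n$ and edges $W_1,\dots,W_n\ne\C^n$, with $W_n=\{0\}$, such that for all $m\in\Z_{\ge0}^d$,
\[
\ip{e,\eta}_m=\prod_{j=1}^n\frac1{\lambda_{W_j}(m)} .
\]
\end{lemma}

\begin{proof}
Let $S_i\subseteq[n]=\{1,\dots,n\}$ be the set of indices of the variables that occur in $\ell_i$. For $J\subseteq[n]$, the edge $W(J)=\{z_j=0\text{ for all }j\in J\}$ satisfies $I_{W(J)}=\{i:S_i\subseteq J\}$. We abbreviate $\pi_J=\pi_{W(J)}$ and $\lambda_J=\lambda_{W(J)}(m)$.

Join two elements of $J$ if they lie in a common $S_i$ with $S_i\subseteq J$. The \emph{components} of $J$ are those of the resulting graph. Every $S_i\subseteq J$ lies in exactly one of them. So each component is itself a connected set, and
\begin{equation}\label{eq:additive}
\lambda_J=\sum_{C\text{ a component of }J}\lambda_C .
\end{equation}
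Irreducibility implies that $[n]$ is connected.

\smallskip
\emph{Construction of $\eta$.} We attach a connected set $C_j\ni j$ to each $j\in[n]$ by a depth-first search, starting from $C_n=[n]$. Suppose that $C_c$ has been defined, and let $C$ be a component of $C_c\setminus c$. Since $C_c$ is connected, some $S_i\subseteq C_c$ meets $C$ without being contained in $C$. Choose such an $i$ and an element $j\in S_i\cap C$, and set $C_j=C$ and $i(j)=i$. Do this for every component $C$, and continue with the new sets. Each $j\in[n]$ is chosen exactly once. For $j\ne n$ the construction gives
\begin{equation}\label{eq:tree}
j\in S_{i(j)}\not\subseteq C_j,\qquad\text{and}\qquad S_{i(j)}\subseteq C_c\ \text{ whenever }j\in C_c\setminus c .
\end{equation}
Put $\theta_n=e_n$ and $\theta_j=e_j-e_{i(j)}$ for $j\ne n$. For $J\subseteq[n]$ define two elements of $A_{W(J)}$, with factors in increasing order:
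\[
e_J=\bigwedge_{j\in J}e_j,\qquad \eta_J=\bigwedge_{j\in J}\pi_J\theta_j .
\]

\emph{Computation of the pairing.} Call $J$ \emph{admissible} if each of its components is one of the sets $C_c$, and call these $c$ the \emph{heads} of $J$. If $c$ is a head, then $J\setminus c$ is again admissible, because its components are those of $C_c\setminus c$ and the remaining components of $J$. We claim that
\begin{equation}\label{eq:hook}
\ip{e_J,\eta_J}_m=\prod_{j\in J}\frac1{\lambda_{C_j}}\qquad\text{for every admissible }J.
\end{equation}
The lemma is the case $J=[n]$, with $\eta=\eta_{[n]}$ and $W_j=W(C_j)$.

We prove \eqref{eq:hook} by induction on $|J|$. It is trivial for $J=\emptyset$. Let $J$ be admissible and let $j\in J$.
\begin{itemize}
\item If $j$ is a head, then $\pi_J\theta_j=e_j$, so $\delta\pi_J\theta_j=1$. This is clear for $j=n$. For $j\neq n$, an inclusion $S_{i(j)}\subseteq J$ would place $S_{i(j)}$ inside the component $C_j$, contrary to \eqref{eq:tree}.
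\item If $j$ is not a head, then $j\in C_c\setminus c$ for some head $c$. By \eqref{eq:tree}, $\pi_J\theta_j=e_j-e_{i(j)}$, so $\delta\pi_J\theta_j=0$.
\end{itemize}
In both cases $\pi_{J\setminus j}$ kills $\pi_J\theta_j$, because the linear forms involved contain $z_j$. Now expand $\delta\eta_J$ by the Leibniz rule and apply $\pi_{J\setminus j}$. Only the term in which $\delta$ acts on $\pi_J\theta_j$ can survive, so
\[
\pi_{J\setminus j}\,\delta\eta_J=
\begin{cases}
\varepsilon_j\,\eta_{J\setminus j}&\text{if $j$ is a head},\\
0&\text{otherwise}.
\end{cases}
\]
Here the $\varepsilon_j=\pm1$ are the same signs as in $\delta e_J=\sum_{j\in J}\varepsilon_je_{J\setminus j}$. By \eqref{eq:pairing} and the induction hypothesis,
\[
\lambda_J\ip{e_J,\eta_J}_m=\sum_{c\text{ a head}}\ip{e_{J\setminus c},\eta_{J\setminus c}}_m
=\Bigl(\sum_{c\text{ a head}}\lambda_{C_c}\Bigr)\prod_{j\in J}\frac1{\lambda_{C_j}} .
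\]
By \eqref{eq:additive}, the sum in parentheses is $\lambda_J$. This proves \eqref{eq:hook}.
\end{proof}

\begin{remark}
The sets $C_j$ form a nested set in the sense of De Concini and Procesi \cite{DP}. The last step above is the usual induction for the hook length formula for forests \cite[\S5.1.4]{Knu}, with weights.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\le k\le d$, and take $\eta$ as in Lemma \ref{lm:tree}. Proposition \ref{prop:poles} shows that
\[
\prod_{j=1}^n\lambda_{W_j}(m(k))\quad\text{divides}\quad(s+1)^n\,b_f(s).
\]
The factor with $j=n$ is $\lambda_{\{0\}}(m(k))=ds+k$. If $k<d$, it is prime to $s+1$, and so $b_f(-k/d)=0$. For $k=d$, set $s=-1$ in \eqref{eq:BS}. This shows that $b_f(-1)/f$ is a polynomial, so $b_f(-1)=0$.
\end{proof}

\begin{thebibliography}{BMT11}

\bibitem[BW17]{BW} A.~Bapat and R.~Walters, \emph{The strong topological monodromy conjecture for Weyl hyperplane arrangements}, Math. Res. Lett. \textbf{24} (2017), 947--954.

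\bibitem[Bri73]{Bri} E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, Exp.~401, Lecture Notes in Math., vol.~317, Springer, 1973, pp.~21--44.

\bibitem[BV99]{BV} M.~Brion and M.~Vergne, \emph{Arrangement of hyperplanes. I. Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999), 715--741.

\bibitem[BMT11]{BMT} N.~Budur, M.~Musta\c{t}\u{a} and Z.~Teitler, \emph{The monodromy conjecture for hyperplane arrangements}, Geom. Dedicata \textbf{153} (2011), 131--137.

\bibitem[BSY11]{BSY} N.~Budur, M.~Saito and S.~Yuzvinsky, \emph{On the local zeta functions and the $b$-functions of certain hyperplane arrangements}, J. Lond. Math. Soc. (2) \textbf{84} (2011), 631--648.

\bibitem[BSZ26]{BSZ} N.~Budur, Q.~Shi and H.~Zuo, \emph{The monodromy conjecture for remarkable poles}, arXiv:2611.30999.

\bibitem[CM95]{CM} K.~Cho and K.~Matsumoto, \emph{Intersection theory for twisted cohomologies and twisted Riemann's period relations I}, Nagoya Math. J. \textbf{139} (1995), 67--86.

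\bibitem[DY26]{DY} D.~Davis and R.~Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\bibitem[DP95]{DP} C.~De~Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[DL92]{DL} J.~Denef and F.~Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

\bibitem[Knu73]{Knu} D.~E. Knuth, \emph{The art of computer programming, Vol.~3}, Addison-Wesley, 1973.

\bibitem[Lam24]{Lam} T.~Lam, \emph{Matroids and amplitudes}, arXiv:2412.06705.

\bibitem[OT92]{OT92} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss., vol.~300, Springer, 1992.

\bibitem[OT01]{OT01} P.~Orlik and H.~Terao, \emph{Arrangements and hypergeometric integrals}, MSJ Memoirs, vol.~9, Math. Soc. Japan, 2001.

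\bibitem[Sai16]{Sai} M.~Saito, \emph{Bernstein--Sato polynomials of hyperplane arrangements}, Selecta Math. (N.S.) \textbf{22} (2016), 2017--2057.

\bibitem[SV91]{SV} V.~Schechtman and A.~Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. \textbf{106} (1991), 139--194.

\bibitem[SZ24]{SZ} Q.~Shi and H.~Zuo, \emph{Variation of archimedean zeta function and $n/d$-conjecture for generic multiplicities}, arXiv preprint, 2024.

\bibitem[TX26]{TX} R.~Tan and F.~Xiang, \emph{On the proof of multi-variable $n/d$-conjecture for hyperplane arrangements}, arXiv:2611.06398.

\bibitem[Wal05]{Wal05} U.~Walther, \emph{Bernstein--Sato polynomial versus cohomology of the Milnor fiber for generic hyperplane arrangements}, Compos. Math. \textbf{141} (2005), 121--145.

\bibitem[Wal17]{Wal17} U.~Walther, \emph{The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$}, Invent. Math. \textbf{207} (2017), 1239--1287.

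\bibitem[Wu26]{Wu} L.~Wu, \emph{The strong monodromy conjecture for hyperplane arrangements}, arXiv preprint, May 2026.

\bibitem[XY25]{XY} B.~Xie and C.~Yu, \emph{The $n/d$-conjecture for nonresonant hyperplane arrangements}, arXiv:2501.05189.

\end{thebibliography}

\end{document}
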